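\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The weights of multiple Gaussian quadrature\\
without type I polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider multiple Gaussian quadrature for $r$ complex measures. A theorem
of Coussement and Van Assche gives its weights in terms of the left and right
eigenvectors of a banded Hessenberg matrix $L_n$. We prove this theorem, for
every $r$ and under the original hypotheses, by applying the quadrature rule
to one polynomial: the one whose coefficients in the type II basis form a left
eigenvector of $L_n$. The same polynomial shows that a left eigenvector cannot
begin with $r$ zeros. The proof needs neither type I polynomials nor a
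Christoffel-Darboux identity.
\end{abstract}

\section{Introduction}

Multiple orthogonal polynomials, the denominators in simultaneous rational
approximation, supply the nodes when one function is to be integrated against
several measures from a single set of function values. Throughout,
$\mu_1,\ldots,\mu_r$ are complex measures with finite moments
$m_i^{(j)}=\int x^i\,d\mu_j(x)$, $i\ge0$.

For $n\ge 0$, the \emph{proper multi-index} $\vec\nu_n$ has as its $j$th
component $\vec\nu_n(j)$ the number of integers in $\{1,\ldots,n\}$ that are
congruent to $j$ modulo $r$. To it belong the $n$ orthogonality conditions
\begin{equation}\label{orth}
  \int x^i\,p(x)\,d\mu_j(x)=0,\qquad 0\le i<\vec\nu_n(j),\quad j=1,\ldots,r,
\end{equation}
on a polynomial $p$. One calls $\vec\nu_n$ \emph{normal} when
\begin{equation}\label{normal}
  \text{no non-zero polynomial of degree less than $n$ satisfies \eqref{orth}.}
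\end{equation}
Equivalently, $\det D_n\ne0$, where $D_n$ is the $n\times n$ matrix of
\eqref{orth}, read as a system for the coefficients of $1,x,\ldots,x^{n-1}$.
In that case \eqref{orth} has exactly one monic solution $P_n$ of degree $n$,
the \emph{type II multiple orthogonal polynomial}. The measures form a
\emph{weakly complete system} if every $\vec\nu_n$ is normal. We need $D_k$
explicitly only for $k\le r$, where
\[
  D_k=\begin{pmatrix}
    m_0^{(1)}&\cdots&m_{k-1}^{(1)}\\
    \vdots&&\vdots\\
    m_0^{(k)}&\cdots&m_{k-1}^{(k)}
  \end{pmatrix}.
\]
We write $D_k^{(k,i)}$ for $D_k$ with row $k$ and column $i$ removed, and an
empty determinant equals $1$.

Borges \cite{Borges} proposed the zeros of $P_n$ as common nodes for $r$
quadrature rules. Coussement and Van Assche \cite[Theorem 3.2]{CVA} expressed
the weights of these rules through the eigenvectors of the recurrence matrix
$L_n$ of the $P_k$, which extends the result of Golub and Welsch \cite{GW} for
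$r=1$. Their proof constructs the left eigenvectors from $r\times r$
determinants of type I polynomials, identifies one such determinant with a
multiple of $P_n$, and deduces a generalized Christoffel-Darboux identity. The
simplest proof known to us is the later one of Van Assche \cite[\S5]{VA}. It
treats $r=2$, and rests on the type I recurrence, Mahler's relation between the
two types, and the Christoffel-Darboux formula of Daems and Kuijlaars
\cite{DK}. The theorem is the basis of the algorithms in \cite{LMVV}, and
\cite{FRVVV} uses it for the inverse problem.

Our observation is that the left eigenvectors never have to be constructed.
Both earlier proofs use the Christoffel-Darboux identity to reach a special
case of it, equation \eqref{key} below, and that equation follows at once from
the definition of a left eigenvector. The ingredients of this shortcut are
classical. Hessenberg matrices are known to be diagonalized by
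Vandermonde-type matrices (see, e.g., \cite{Godjali}), and Kautsky
\cite{Kautsky} related the weights of general interpolatory rules to principal
vectors of non-derogatory matrices. Closer to our setting, Milovanovi\'c and
Stani\'c \cite{MS} compute the weights from the linear systems expressing that
the rules are exact on $P_0,\ldots,P_{n-1}$ (see also \cite{JST}). Our equation
\eqref{exact} is the combination of their equations that isolates one weight.

Section \ref{secrec} derives the recurrence relation and the right
eigenvectors of $L_n$. This material is standard, and is needed already to
state the theorem. Section \ref{secquad} contains the theorem and its proof.
No result from the literature is used in either section.

\section{The recurrence matrix}\label{secrec}

\subsection{Recurrence relation for the type II polynomials}

\begin{lemma}
For a weakly complete system there are numbers $a_{m,i}$ with
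\begin{equation}\label{rec}
  xP_m(x)=P_{m+1}(x)+\sum_{i=0}^{\min(r,m)}a_{m,i}\,P_{m-i}(x),\qquad m\ge0.
\end{equation}
\end{lemma}

\begin{proof}
Expand $xP_m-P_{m+1}$ in the basis $P_0,\ldots,P_m$. For $m\le r$ this is
\eqref{rec}. For $m>r$ we have $\vec\nu_{m-r}(j)=\vec\nu_m(j)-1$, so $xP_m$
satisfies the orthogonality conditions of $\vec\nu_{m-r}$, as do
$P_{m-r},\ldots,P_{m+1}$. Hence so does the part of the expansion involving
$P_0,\ldots,P_{m-r-1}$, and this part is zero by \eqref{normal}.
\end{proof}

\subsection{Eigenvalues and right eigenvectors}

Put $\vec P(x)=(P_0(x),\ldots,P_{n-1}(x))^T$ and $\vec e_n=(0,\ldots,0,1)^T$.
The relations \eqref{rec} for $m<n$ read
\begin{equation}\label{matrec}
  x\vec P(x)=L_n\vec P(x)+P_n(x)\,\vec e_n .
\end{equation}
Here $L_n$ is the $n\times n$ banded lower Hessenberg matrix with $a_{m,i}$ in
position $(m+1,m+1-i)$, ones on the superdiagonal, and zeros elsewhere.

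Suppose that $P_n$ has $n$ distinct zeros $x_{1,n},\ldots,x_{n,n}$. By
\eqref{matrec}, each $x_{\ell,n}$ is an eigenvalue of $L_n$ with right
eigenvector $\vec P(x_{\ell,n})$, whose first component is $P_0=1$. These $n$
numbers are therefore all the eigenvalues of $L_n$, each is simple, and its
left and right eigenvectors are unique up to scaling. By a left eigenvector we
mean $\vec u\ne\vec0$ with $\vec u^{\,T}L_n=x_{\ell,n}\vec u^{\,T}$, without
complex conjugation.

\section{Multiple Gaussian quadrature}\label{secquad}

\emph{Multiple Gaussian quadrature} consists of the $r$ interpolatory rules
whose nodes are the zeros of $P_n$, assumed simple. Thus its weights
$w_{\ell,n}^{(j)}$ are determined by
\begin{equation}\label{quad}
  \int p(x)\,d\mu_j(x)=\sum_{\ell=1}^n w_{\ell,n}^{(j)}\,p(x_{\ell,n}),
  \qquad \deg p<n,\quad j=1,\ldots,r.
\end{equation}
The rules are in fact exact to a higher degree \cite{Borges}, but we do not
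need this.

\begin{theorem}[Coussement and Van Assche]\label{main}
Let $\mu_1,\ldots,\mu_r$ be a weakly complete system, and let the zeros
$x_{1,n},\ldots,x_{n,n}$ of $P_n$ be simple. For the eigenvalue $x_{\ell,n}$
of $L_n$, let $\vec v_{\ell,n}$ be the right eigenvector with
$\vec v_{\ell,n}(1)=1$, and let $\vec u_{\ell,n}$ be the left eigenvector whose
first non-zero component, in position $k_\ell$, equals $1$. Put
$C_{j,k}=\int P_{k-1}(x)\,d\mu_j(x)$. Then the following hold for
$\ell=1,\ldots,n$.
\begin{enumerate}
\item[\rm(i)] We have $\vec u_{\ell,n}^{\,T}\vec v_{\ell,n}\ne0$ and
\begin{equation}\label{weights}
  w_{\ell,n}^{(j)}=\frac{1}{\vec u_{\ell,n}^{\,T}\vec v_{\ell,n}}
  \sum_{k=1}^{\min(j,n)}C_{j,k}\,\vec u_{\ell,n}(k),\qquad j=1,\ldots,r.
\end{equation}
In particular $w_{\ell,n}^{(j)}=0$ for $j<k_\ell$.
\item[\rm(ii)] $1\le k_\ell\le\min(r,n)$.
\item[\rm(iii)] $C_{j,j}\ne0$ for $j=1,\ldots,r$, and
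\begin{equation}\label{constants}
  C_{j,k}=\sum_{i=1}^k(-1)^{k+i}\,m_{i-1}^{(j)}\,
  \frac{\det D_k^{(k,i)}}{\det D_{k-1}},\qquad 1\le k\le j\le r.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\ell$, write $\vec u=\vec u_{\ell,n}$, and define
\[
  q(x)=\vec u^{\,T}\vec P(x)=\sum_{k=1}^n\vec u(k)\,P_{k-1}(x).
\]
This is a non-zero polynomial of degree less than $n$, and
$q(x_{\ell,n})=\vec u^{\,T}\vec v_{\ell,n}$. Multiplying \eqref{matrec} on the
left by $\vec u^{\,T}$ gives
\begin{equation}\label{key}
  (x-x_{\ell,n})\,q(x)=\vec u(n)\,P_n(x).
\end{equation}

(i) By \eqref{key}, $q$ vanishes at the $n-1$ nodes other than $x_{\ell,n}$.
It cannot have $n$ zeros, so $q(x_{\ell,n})\ne0$. Now take $p=q$ in
\eqref{quad}:
\begin{equation}\label{exact}
  w_{\ell,n}^{(j)}\,q(x_{\ell,n})=\int q(x)\,d\mu_j(x)
  =\sum_{k=1}^{\min(j,n)}C_{j,k}\,\vec u(k).
\end{equation}
The terms with $k>j$ drop out because then $\vec\nu_{k-1}(j)\ge1$, so that
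$C_{j,k}=0$ by \eqref{orth}. This is \eqref{weights}, and for $j<k_\ell$ every
term of the sum is zero.

(ii) Clearly $1\le k_\ell\le n$. Multiply \eqref{key} by $x^i$ and integrate.
The orthogonality of $P_n$ gives
\[
  \int x^{i+1}q(x)\,d\mu_j(x)=x_{\ell,n}\int x^i q(x)\,d\mu_j(x),
  \qquad 0\le i<\vec\nu_n(j).
\]
If $k_\ell>r$, then $\int q\,d\mu_j=0$ for every $j$ by \eqref{exact}. By
induction on $i$, $q$ then satisfies all of \eqref{orth}, contrary to
\eqref{normal}.

(iii) For $k\le r$, replace the last row of $D_k$ by $(1,x,\ldots,x^{k-1})$.
The determinant becomes
\[
  \Delta_k(x)=\sum_{i=1}^k(-1)^{k+i}\,x^{i-1}\det D_k^{(k,i)},
\]
with leading coefficient $\det D_{k-1}\ne0$. Integration against $\mu_j$ turns
the last row into $(m_0^{(j)},\ldots,m_{k-1}^{(j)})$, so the integral is $0$
for $j<k$ and $\det D_k$ for $j=k$. Hence $P_{k-1}=\Delta_k/\det D_{k-1}$,
which gives \eqref{constants} and $C_{k,k}=\det D_k/\det D_{k-1}\ne0$.
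\end{proof}

\begin{remark}
For $j=k_\ell$ the sum in \eqref{weights} reduces to
$C_{k_\ell,k_\ell}\ne0$. So $k_\ell$ is the index of the first rule in which
the node $x_{\ell,n}$ has a non-zero weight, and (ii) says that every node is
used by at least one of the $r$ rules.
\end{remark}

\begin{remark}
In (i), orthogonality serves only to shorten the sum. Any monic polynomials
$P_0,\ldots,P_n$ with $\deg P_k=k$ satisfy \eqref{matrec} with some lower
Hessenberg matrix. If $P_n$ has simple zeros, the same lines prove
\eqref{weights} with the sum taken over $k=1,\ldots,n$.
\end{remark}

\section{Conclusion}

The weight formula of Theorem \ref{main} comes from two steps. A left
eigenvector applied to the recurrence relation yields a polynomial that
vanishes at all nodes but one, and the quadrature rule applied to this
polynomial yields the weight at the remaining node. The bound on $k_\ell$
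follows from the same polynomial and the definition of normality. The type I
polynomials and their recurrence, the determinants formed from them, the
non-vanishing of the coefficients $a_{m,r}$, and the Christoffel-Darboux
identity are all unnecessary for the theorem. They remain useful when one wants
the left eigenvectors in closed form, as in \cite{CVA,VA} and in the spectral
theory of banded matrices \cite{BFM}.

\end{document}
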